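\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ET}{\mathbf{ET}}
\newcommand{\LT}{\mathbf{LT}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\RegET}{\mathbf{RegET}}
\newcommand{\RegLT}{\mathbf{RegLT}}
\newcommand{\RegOp}{\mathbf{RegOp}}
\newcommand{\San}{\mathbf{San}}
\newcommand{\SanMnd}{\mathbf{SanMnd}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Sur}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{\bf\Large Regular theories and strict operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Szawiel and Zawadowski that regular equational theories, regular Lawvere theories, semi-analytic monads and regular operads form equivalent categories.
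\end{abstract}

\tableofcontents

\section{Introduction}

Equational theories, finitary monads on $Set$ and Lawvere theories form equivalent categories $\ET$, $\Mnd$ and $\LT$. So every restriction on the shape of axioms singles out a class of monads and a class of Lawvere theories, and one may ask to describe these classes without mentioning axioms.

An equation is regular if the same variables occur on its two sides (cf.\ \cite{Pl}). Associativity and idempotence are regular, and $x\cdot x^{-1}=1$ is not. Szawiel and Zawadowski defined the category $\RegET$ of theories with regular axioms in \cite{SZ1}. The main theorem of \cite{SZ2} says that it is equivalent to the categories $\SanMnd$ of semi-analytic monads, $\RegLT$ of regular Lawvere theories and $\RegOp$ of regular operads. The purpose of this paper is to give a simpler proof of that theorem, for morphisms as well as objects.

The proof in \cite{SZ2} makes three constructions from a regular operad. The Lawvere theory is a category of classes of labelled spans, composed by a pullback and a regularization. The monad comes from monoidal adjunctions for substitution tensors. The equational theory is compared with that of a full operad. We use no spans, monoidal structures or full operads, and operads play no part in the comparison of the first three categories.

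Instead we use one notion. Call an operation $a$ \emph{strict} if $a(s_1,\dots,s_n)$ can be written using only variables from a set $B$ just when every $s_i$ can. An induction on terms shows that, in a consistent theory, \emph{every} valid equation built from strict operations is regular; cf.\ Section \ref{sec_strict}. So to find regular axioms it is enough to find strict generators, and both categorical conditions supply them. In a Lawvere theory, an operation is orthogonal to the projections exactly when it is strict; cf.\ Section \ref{sec_law}. In a semi-analytic monad, every operation without superfluous variables is strict; cf.\ Section \ref{sec_mnd}. The converse implications, and the statements about morphisms, are read off from the set of variables of a term. Operads then need only the usual construction of free algebras; cf.\ Section \ref{sec_op}.

Several ingredients are known. Semi-analytic monads are the finitary taut monads of Manes. He identified these with his collection monads \cite{M3}, which he had related to regular (balanced) equations \cite{M2}. Thus the statement of Proposition \ref{mnd} on objects, and the idea of attaching to each element of a monad its set of members, should be credited to him. We have not compared Section \ref{sec_mnd} with his proofs and claim no novelty for that section taken alone. Functors preserving inverse images, and the use of minimal sets of variables, go back to Trnkov\'a \cite{Tk}; equational criteria for such functors are given in \cite{AGT} and \cite{G}. Operads with an action of surjections are due to Tronin \cite{Tr}. The coend formula for their monads is standard (cf.\ \cite{SZ2}, \cite{FTMH}), and Lemma \ref{normal} and Proposition \ref{functors} are a shortened form of the argument in \cite[Section 2]{SZ2}. Our contribution is the reduction of both characterizations to Lemma \ref{key}, and with it the direct treatment of Lawvere theories. We know of no other proof of the whole theorem than the original one.

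We obtain the following commutative diagram, in which the horizontal functors are equivalences and the vertical ones are inclusions.
\[
\begin{array}{ccccc}
\ET & \longrightarrow & \Mnd & \longrightarrow & \LT\\[1mm]
\big\uparrow & & \big\uparrow & & \big\uparrow\\[1mm]
\RegET & \longrightarrow & \SanMnd & \longrightarrow & \RegLT
\end{array}
\]
The free monad on a regular operad gives the remaining equivalence $\RegOp\to\SanMnd$. The upper row is classical and, as in \cite{SZ2}, is taken as known. From \cite{SZ1} and \cite{SZ2} we take only definitions. The further results of \cite{SZ2}, on monadicity, a distributive law and cartesian monads, are not discussed here.

\subsection*{Notation}
We put $(n]=\{1,\dots,n\}$ for $n\ge0$. The category of these sets and surjections is $\Sur$, and $S_n$ is the symmetric group. For a functor $F$ we abbreviate $F(f)(t)$ to $f\cdot t$. A function $w:(n]\to X$ is also called a \emph{word}, and $w_1|\cdots|w_n$ is the concatenation of words. Given $k_1,\dots,k_n$, we write $\kappa_i:(k_i]\to(k_1+\dots+k_n]$ for the inclusion of the $i$-th block.

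\section{Presentations of theories}\label{sec_pres}

\subsection*{Equational theories}
An object of $\ET$ is a finitary signature with a set of equations. A morphism, or interpretation, assigns to each $n$-ary symbol a term in $x_1,\dots,x_n$ so that the axioms become provable. Provably equal interpretations are identified. A theory is \emph{regular} if it can be axiomatized by regular equations. An interpretation is \emph{regular} if the term assigned to each $n$-ary symbol contains all of $x_1,\dots,x_n$. This defines $\RegET$.

\subsection*{Monads}
We use monads in Kleisli form (cf.\ \cite{M1}). A monad consists of sets $TX$, functions $\eta:X\to TX$ and a substitution $t[s]\in TY$, for $t\in TX$ and $s:X\to TY$, such that
\begin{equation}\label{kleisli}
\eta(x)[s]=s(x),\qquad t[\eta]=t,\qquad t[s][s']=t\big[x\mapsto s(x)[s']\big].
\end{equation}
The usual data are related to these by $f\cdot t=t[\eta\circ f]$ and $t[s]=\mu(s\cdot t)$. A morphism of monads is a family of functions preserving $\eta$ and substitution. Elements $t\in T(n]$ are called \emph{operations}. For them we also write $t(s_1,\dots,s_n)$ for $t[s]$, and we put $x_i=\eta(i)$.

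For $B\subseteq X$ the map $TB\to TX$ is injective. Indeed, either $TB$ is empty, or $\eta:B\to TB$ extends to some $s:X\to TB$, and then $t\mapsto t[s]$ is a retraction. Whenever a functor $F$ preserves injections, we regard $FB$ as a subset of $FX$.

The classical equivalence $\ET\to\Mnd$ sends a theory to the monad of terms modulo provable equality (cf.\ \cite{Lw}, \cite{Li}, \cite{M1}). By the injectivity just shown, unused variables in the context of an equation do not affect its validity. A monad has a \emph{regular presentation} if it is isomorphic to the monad of a regular theory.

A finitary functor $F:Set\to Set$ is \emph{semi-analytic} if it preserves pullbacks along monomorphisms. Equivalently, it preserves injections and
\begin{equation}\label{san}
f\cdot t\in FB\iff t\in F(f^{-1}B)\qquad(f:X\to Y,\ B\subseteq Y,\ t\in FX).
\end{equation}
A natural transformation $h:F\to G$ is \emph{semi-cartesian} if its naturality squares at monomorphisms are pullbacks. When $F$ and $G$ preserve injections this says that
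\begin{equation}\label{sc}
h(t)\in GB\iff t\in FB\qquad(B\subseteq X,\ t\in FX).
\end{equation}
These functors and transformations form the category $\San$. A monad is \emph{semi-analytic} if its functor is semi-analytic and $\eta$, $\mu$ are semi-cartesian. The morphisms of $\SanMnd$ are the semi-cartesian morphisms of monads.

\subsection*{Lawvere theories}
The classical equivalence $\Mnd\to\LT$ sends $T$ to the following category $\bL_T$. Its objects are the natural numbers. A morphism $f:n\to m$ is a tuple $(f_1,\dots,f_m)$ of elements of $T(n]$, and $(g\circ f)_j=g_j(f_1,\dots,f_m)$. Morphisms of monads act componentwise. A function $\phi:(m]\to(n]$ gives the morphism
\[ \pi_\phi=(x_{\phi(1)},\dots,x_{\phi(m)}):n\to m, \]
and $t\circ\pi_\phi=\phi\cdot t$ for $t\in T(m]$.

A \emph{projection} is a morphism $\alpha\circ\pi_u\circ\theta$ with $u$ injective and $\alpha$, $\theta$ isomorphisms. A morphism $r$ is \emph{regular} if it is right orthogonal to every projection $e$: whenever $r\circ s=v\circ e$, there is a unique $d$ with $d\circ e=s$ and $r\circ d=v$. The theory has \emph{simple automorphisms} if all the maps
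\[ \rho_n:S_n\times\Aut(1)^n\to\Aut(n),\qquad
(\sigma,a_1,\dots,a_n)\mapsto\big(a_1(x_{\sigma(1)}),\dots,a_n(x_{\sigma(n)})\big) \]
are bijective.

A Lawvere theory is \emph{regular} if it has simple automorphisms and its projections and regular morphisms form a factorization system \cite{FK}. The two classes are always orthogonal, contain the isomorphisms and are closed under composition with them. So the second condition says just that every morphism has the form $r\circ e$, with $e$ a projection and $r$ regular. The morphisms of $\RegLT$ are the morphisms of Lawvere theories that preserve regular morphisms.

\subsection*{Operads}
A \emph{regular operad} is a functor $\cO:\Sur\to Set$ with a unit $\iota\in\cO_1$ and a multiplication $\lk b_1,\dots,b_n\rk*a\in\cO_{k_1+\dots+k_n}$, for $a\in\cO_n$ and $b_i\in\cO_{k_i}$, such that
\begin{gather}
\lk a\rk*\iota=a=\lk\iota,\dots,\iota\rk*a,\qquad
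\lk c_{ij}\rk_{ij}*(\lk b_i\rk_i*a)=\big\lk\lk c_{ij}\rk_j*b_i\big\rk_i*a,\label{opass}\\
\lk\psi_1\cdot b_1,\dots,\psi_m\cdot b_m\rk*(\phi\cdot a)
=\chi\cdot(\lk b_{\phi(1)},\dots,b_{\phi(n)}\rk*a).\label{opeq}
\end{gather}
Here $\phi:(n]\to(m]$ and the $\psi_i$ are surjections, and $\chi$ is the surjection that maps the $j$-th block onto the $\phi(j)$-th block by $\psi_{\phi(j)}$. The morphisms of $\RegOp$ are the natural transformations preserving $\iota$ and $*$.

Every monad $T$ gives a regular operad $UT$, with $(UT)_n=T(n]$, $\iota=x_1$ and $\lk b_1,\dots,b_n\rk*a=a(\kappa_1\cdot b_1,\dots,\kappa_n\cdot b_n)$. The axioms follow from (\ref{kleisli}) through the identity
\begin{equation}\label{under}
(y_1|\cdots|y_n)\cdot(\lk b_1,\dots,b_n\rk*a)=a(y_1\cdot b_1,\dots,y_n\cdot b_n)
\end{equation}
for words $y_i:(k_i]\to Y$.

\begin{theorem}[Szawiel--Zawadowski]\label{main}
The equivalences $\ET\to\Mnd\to\LT$ restrict to equivalences
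\[ \RegET\longrightarrow\SanMnd\longrightarrow\RegLT. \]
The functor $U:\Mnd\to\RegOp$ has a left adjoint, which induces an equivalence $\RegOp\to\SanMnd$. This left adjoint and the three inclusions are faithful and full on isomorphisms.
\end{theorem}

The proof occupies the next four sections.

\section{Strict operations}\label{sec_strict}

In this section we record what a regular presentation gives and how to find one. The first lemma is well known.

\begin{lemma}\label{variables}
Let $T$ have a regular presentation. Then all terms representing $t\in TX$ contain the same finite set $\var t\subseteq X$ of variables, and
\begin{gather}
t\in TB\iff\var t\subseteq B,\label{v1}\\
\var\eta(x)=\{x\},\qquad\var t[s]=\bigcup_{x\in\var t}\var s(x).\label{v2}
\end{gather}
An interpretation between regular theories is regular iff the induced morphism of monads $h$ preserves $\var$, i.e.\ $\var h(t)=\var t$ for all $t$.
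\end{lemma}

\begin{proof}
Each rule of equational logic leads from regular equations to a regular equation, so $\var$ is well defined. The formulas are then evident on terms. A regular interpretation preserves the variables of every term, by induction. For the converse take $t=a(x_1,\dots,x_n)$ with $a$ a symbol.
\end{proof}

By (\ref{v1}), $\var$ does not depend on the presentation. By (\ref{v2}), we have $\var(f\cdot t)=f(\var t)$.

Now let $T$ be any finitary monad. It is \emph{consistent} if $x_i\in TB$ implies $i\in B$, for all $k$, $i\in(k]$ and $B\subseteq(k]$. An operation $a\in T(n]$ is \emph{strict} if
\[ a(s_1,\dots,s_n)\in TB\quad\Longrightarrow\quad s_1,\dots,s_n\in TB \]
for all $k$, $s_1,\dots,s_n\in T(k]$ and $B\subseteq(k]$. A set of operations \emph{generates} $T$ if every element of every $T(k]$ is the value of a term built from these operations and $x_1,\dots,x_k$.

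\begin{lemma}\label{key}
A consistent finitary monad generated by its strict operations has a regular presentation.
\end{lemma}

\begin{proof}
Take the strict operations as symbols, and all equations valid in $T$ as axioms. This presents $T$, since the symbols generate. If the value of a term $p$ lies in $TB$, then all variables of $p$ lie in $B$. This follows by induction on $p$: consistency is the base case and strictness is the inductive step. Given an axiom $p=q$, take for $B$ the set of variables of $q$. Then every variable of $p$ occurs in $q$. By symmetry the axiom is regular.
\end{proof}

\section{Regular Lawvere theories vs equational theories}\label{sec_law}

In this section we identify orthogonality with strictness and apply Lemma \ref{key}. Throughout, $T$ is a finitary monad. We say that a morphism $s:k\to n$ of $\bL_T$ \emph{lies in} $TB$, for $B\subseteq(k]$, if all its components do.

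\begin{lemma}\label{orth}
A morphism $r:n\to m$ of $\bL_T$ is regular iff, for all $s:k\to n$ and $B\subseteq(k]$, the morphism $s$ lies in $TB$ whenever $r\circ s$ does. In particular, the regular morphisms $n\to1$ are the strict operations.
\end{lemma}

\begin{proof}
Isomorphisms do not affect orthogonality, so we need only test $r$ against $\pi_u$ for injections $u$ into $(k]$. Let $B=\im u$. Precomposition with $\pi_u$ applies $T(u)$ to each component, and $T(u)$ is injective with image $TB$. Hence $\pi_u$ is an epimorphism, and a morphism factors through it iff it lies in $TB$. Orthogonality of $r$ to an epimorphism says exactly that $s$ factors through it whenever $r\circ s$ does.
\end{proof}

\begin{proposition}\label{law}
The Lawvere theory $\bL_T$ is regular iff $T$ has a regular presentation. A morphism between such monads preserves regular morphisms iff it preserves $\var$.
\end{proposition}

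\begin{proof}
$\Rightarrow$ We check the hypotheses of Lemma \ref{key}. Suppose that $x_i\in TB$ with $i\in(k]\setminus B$. Two functions $(k]\to(2]$ differing only at $i$ act in the same way on $TB$, so $x_1=x_2$ in $T(2]$. This contradicts the injectivity of $\rho_2$. Thus $T$ is consistent.

Nullary operations are strict, so let $t:n\to1$ with $n\geq1$. Factor it as $t=r\circ\pi_u\circ\theta$, with $r:l\to1$ regular and $\theta:n\to n'$ an isomorphism. Then
\[ t=r(\theta_{u(1)},\dots,\theta_{u(l)}). \]
The components of $\theta$ are the first $n'$ components of the \emph{automorphism} $\theta\times\theta^{-1}$ of $n+n'$. So each has the form $a(x_i)$ with $a\in\Aut(1)$. Substituting $x_1$ for the last $n'$ variables, we may take $i\le n$. Now $r$ and the isomorphisms $a$ are regular, hence strict by Lemma \ref{orth}. Thus the strict operations generate $T$.

$\Leftarrow$ For $f:n\to m$ put $\var f=\bigcup_j\var f_j$. By (\ref{v2}), we have $\var(f\circ s)=\bigcup_{i\in\var f}\var s_i$. So Lemma \ref{orth} and (\ref{v1}) give
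\begin{equation}\label{reg}
f\text{ is regular}\iff\var f=(n],
\end{equation}
where for necessity we take $s=1_n$ and $B=\var f$. For any $f$, let $u:(l]\to(n]$ be an injection with image $\var f$. Then $f=r\circ\pi_u$ for some $r$ by (\ref{v1}), and $\var r=(l]$. This is the required factorization.

Let $f\in\Aut(n)$ have inverse $g$. The equations $x_j=f_j[g]$ and $x_i=g_i[f]$ give
\[ \{j\}=\bigcup_{i\in\var f_j}\var g_i,\qquad\{i\}=\bigcup_{j\in\var g_i}\var f_j. \]
By the first, for each $j$ there is a $\sigma(j)$ with $\var g_{\sigma(j)}=\{j\}$. So $\sigma$ is injective, hence a permutation. By the second, $\var f_j=\{\sigma(j)\}$. Thus $f_j=a_j(x_{\sigma(j)})$ and $g_{\sigma(j)}=b_j(x_j)$ for unique $a_j,b_j\in T(1]$, and these are mutually inverse because $f$ and $g$ are. Hence $f=\rho_n(\sigma,a_1,\dots,a_n)$. In any such expression the sets $\var f_j$ determine $\sigma$, and then the $f_j$ determine the $a_j$. So $\rho_n$ is bijective.

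Finally, a morphism $h$ that preserves $\var$ preserves regular morphisms, by (\ref{reg}). Conversely, every $t\in TX$ has the form $u\cdot r$ with $u$ injective and $r$ a regular operation, as above. If $h(r)$ is regular, then $\var h(t)=\var(u\cdot h(r))=\im u=\var t$.
\end{proof}

\section{Semi-analytic monads vs equational theories}\label{sec_mnd}

In this section we find strict generators for a semi-analytic monad. Let $F$ be a semi-analytic functor. Call $a\in F(n]$ \emph{full} if it lies in $FB$ for no proper subset $B$ of $(n]$, and let $F^\circ_n$ be the set of these elements.

\begin{lemma}\label{full}
Every element of $FX$ has the form $w\cdot a$, with $w$ a word and $a$ full. For every $a\in F^\circ_n$, word $w:(n]\to X$ and $B\subseteq X$,
\[ w\cdot a\in FB\iff\im w\subseteq B. \]
\end{lemma}

\begin{proof}
As $F$ is finitary, every element has the form $w\cdot a$ with $a\in F(n]$, and if $n$ is least possible then $a$ is full. By (\ref{san}), $w\cdot a\in FB$ iff $a\in F(w^{-1}B)$. For full $a$ this means $w^{-1}B=(n]$.
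\end{proof}

\begin{proposition}\label{mnd}
A monad $T$ is semi-analytic iff it has a regular presentation. A morphism between such monads is semi-cartesian iff it preserves $\var$.
\end{proposition}

\begin{proof}
$\Rightarrow$ As $\eta$ is semi-cartesian, $T$ is consistent. The full operations generate $T$ by Lemma \ref{full}, so by Lemma \ref{key} it suffices to show that they are strict. Let $a\in T^\circ_n$ and $s:(n]\to T(k]$, and suppose that $a[s]=\mu(s\cdot a)\in TB$. As $\mu$ is semi-cartesian, $s\cdot a\in T(TB)$. By Lemma \ref{full}, $\im s\subseteq TB$.

$\Leftarrow$ We use only (\ref{v1}) and (\ref{v2}). Both sides of (\ref{san}) say that $f(\var t)\subseteq B$. Also $\eta(x)\in TB$ iff $x\in B$. For $z\in TTX$ we have $\var\mu(z)=\bigcup_{t\in\var z}\var t$, so
\[ \mu(z)\in TB\iff\var z\subseteq TB\iff z\in TTB. \]

Finally, by (\ref{v1}), condition (\ref{sc}) says that $\var h(t)$ and $\var t$ are contained in the same sets $B$, i.e.\ that they are equal.
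\end{proof}

\section{Regular operads vs semi-analytic monads}\label{sec_op}

In this section we recover a semi-analytic monad from its full operations, and complete the proof.

\subsection*{The functor $\widehat{(-)}:Set^\Sur\to\San$}
For $A:\Sur\to Set$ let $\widehat AX$ be the set of symbols $w\otimes a$, with $w:(n]\to X$ and $a\in A_n$, modulo the equivalence relation generated by
\[ (w\circ\phi)\otimes a=w\otimes(\phi\cdot a)\qquad(\phi\text{ a surjection}). \]
Functions act on $w$, and natural transformations act on $a$. This is the coend formula for the left Kan extension along $\Sur\to Set$. The functor $\widehat A$ is finitary, being a colimit of finite powers.

\begin{lemma}\label{normal}
The set $\var(w\otimes a)=\im w$ is well defined. For an injection $u:(k]\to X$, the map $b\mapsto u\otimes b$ is a bijection from $A_k$ onto $\{t\in\widehat AX:\var t=\im u\}$.
\end{lemma}

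\begin{proof}
We have $\im(w\circ\phi)=\im w$ for surjective $\phi$. If $\im w=\im u$, then $w=u\circ e$ for a unique surjection $e$. The assignment $w\otimes a\mapsto e\cdot a$ respects the generating relation and is the required inverse.
\end{proof}

\begin{proposition}\label{functors}
The functor $\widehat{(-)}:Set^\Sur\to\San$ is an equivalence, with essential inverse $F\mapsto F^\circ$.
\end{proposition}

\begin{proof}
By Lemma \ref{normal}, $\widehat A$ preserves injections and satisfies (\ref{v1}). This gives (\ref{san}) and (\ref{sc}), so $\widehat{(-)}$ takes values in $\San$. The same lemma, with $u=1_{(n]}$, shows that
\[ \delta:A_n\longrightarrow(\widehat A)^\circ_n,\qquad a\mapsto1_{(n]}\otimes a \]
is bijective. It commutes with surjections and is natural in $A$.

Surjections preserve full elements by Lemma \ref{full}, and semi-cartesian transformations do so by (\ref{sc}). So $F\mapsto F^\circ$ is a functor $\San\to Set^\Sur$. The map
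\[ \varepsilon:\widehat{F^\circ}X\longrightarrow FX,\qquad w\otimes a\mapsto w\cdot a \]
is natural in $F$ and $X$, and it is onto by Lemma \ref{full}. If $w\cdot a=w'\cdot a'$, then $\im w=\im w'$, again by Lemma \ref{full}. By Lemma \ref{normal} we may then assume that $w=w'$ is injective, and so $a=a'$.
\end{proof}

\subsection*{The functor $\widehat{(-)}:\RegOp\to\SanMnd$}

\begin{proposition}\label{op}
For a regular operad $\cO$, the functor $\widehat\cO$ carries the structure of a semi-analytic monad. This construction is left adjoint to $U$ and gives an equivalence $\RegOp\to\SanMnd$.
\end{proposition}

\begin{proof}
For $a\in\cO_n$ and $t_i=y_i\otimes b_i\in\widehat\cO Y$ put
\[ a(t_1,\dots,t_n)=(y_1|\cdots|y_n)\otimes(\lk b_1,\dots,b_n\rk*a). \]
Axiom (\ref{opeq}) with $\phi$ the identity shows that this does not depend on the representatives of the $t_i$. With all $\psi_i$ identities, it shows that $(\phi\cdot a)(t_1,\dots,t_m)=a(t_{\phi(1)},\dots,t_{\phi(n)})$. Hence we may define
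\[ \eta(x)=x\otimes\iota,\qquad(w\otimes a)[s]=a\big(s(w(1)),\dots,s(w(n))\big). \]
The first two laws in (\ref{kleisli}) are the unit laws in (\ref{opass}), which also give $t[\eta\circ f]=f\cdot t$. For the third law, let $t=w\otimes a$, $s(w(i))=y_i\otimes b_i$ and $s'(y_i(j))=z_{ij}\otimes c_{ij}$. On both sides the word is the concatenation of all the $z_{ij}$, and the coefficients are the two sides of the associative law in (\ref{opass}). So $\widehat\cO$ is a monad. It satisfies (\ref{v1}) and, by construction, (\ref{v2}). As shown in the proof of Proposition \ref{mnd}, these make it semi-analytic.

The map $\delta:\cO\to U\widehat\cO$ is a morphism of operads, since $\kappa_1|\cdots|\kappa_n$ is the identity. Let $g:\cO\to UT$ be any morphism of operads. As $w\otimes a=w\cdot\delta(a)$, a morphism of monads $\bar g:\widehat\cO\to T$ with $U\bar g\circ\delta=g$ must be given by
\[ \bar g(w\otimes a)=w\cdot g(a). \]
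This formula respects the generating relation and $\eta$, and it respects substitution by (\ref{under}). So $\widehat{(-)}$ is left adjoint to $U$.

Let $T$ be semi-analytic. By Proposition \ref{mnd} and (\ref{v1}), $T^\circ_n$ consists of the operations $a$ with $\var a=(n]$. By (\ref{v2}), these form a suboperad of $UT$. Thus both functors of Proposition \ref{functors} lift to operads and monads. So do both natural isomorphisms: $\delta$ is a morphism of operads, and $\varepsilon$ is $\bar g$ for the inclusion $g:T^\circ\to UT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{variables} and Propositions \ref{law} and \ref{mnd}, the classical equivalences match each of $\RegET$, $\RegLT$ and $\SanMnd$ with the same subcategory of $\Mnd$. Its objects are the monads with a regular presentation, and its morphisms are those that preserve $\var$. By (\ref{v1}), it contains all isomorphisms between its objects. Proposition \ref{op} gives the rest.
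\end{proof}

\subsection*{Examples}
The following examples show where the hypotheses were needed.
\begin{enumerate}
\item For the terminal monad $TX=1$, the functor is semi-analytic, $\mu$ is semi-cartesian and every operation is strict. But $T$ is not consistent, and $\eta$ is not semi-cartesian.
\item For semigroups with zero, $TX$ consists of the non-empty words and $0$. The functor is semi-analytic and $\eta$ is semi-cartesian. The operation $x_1x_2$ is full, but $x_1\cdot 0=0$ shows that it is not strict. So $\mu$ is not semi-cartesian.
\item For vector spaces, the projections are the linear surjections and the regular morphisms are the linear injections, so factorizations exist. But the automorphism $(x_1+x_2,x_2)$ is not in the image of $\rho_2$. The strict operations have arity at most one and do not generate.
\end{enumerate}

\end{document}
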